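\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textnormal{(\roman*)}}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Multiple Fourier series and integrals\\ under monotonicity in each variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

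\begin{document}

\maketitle
\begin{flushleft}
\small{AMS 2020 Primary subject classification: 42B05, 42B10. Secondary: 42A32, 26B30.}
\end{flushleft}

\section*{Abstract}
We consider functions and Fourier coefficients that are monotone, or complex-valued and general monotone, in each of $d$ variables, with no condition on mixed differences. We describe the doubling weights for which a Boas-type norm equivalence holds, and in particular find the exact range of power weights. We also determine all $p$ for which the Fourier series of an $L^p$ function with monotone coefficients must converge almost everywhere over rectangles: $p\geq 4/3$ if $d=2$, and $p>2d/(d+1)$ if $d\geq 3$. A criterion for the uniform convergence of multiple sine series is included.

\section{Introduction}
Let $a_n$ decrease to zero, and let $F$ be the sum of the cosine or sine series with these coefficients. By a theorem of Hardy and Littlewood \cite[Ch. XII]{Zy},
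\[
\int_0^\pi |F(y)|^q\,dy\asymp \sum_{n=1}^\infty n^{q-2}a_n^q,\qquad 1<q<\infty.
\]
As usual, $A\lesssim B$ stands for $A\leq CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. A version with power weights for the sine and cosine transforms was conjectured by Boas \cite{Bo} and proved by Sagher \cite{Sa}. Later, monotonicity was relaxed to the \textit{general monotonicity} condition
\begin{equation}\label{EQgm1}
\int_x^{2x}|df(t)|\leq C\int_{x/\lambda}^{\lambda x}\frac{|f(t)|}{t}\,dt,\qquad x>0,
\end{equation}
at first for nonnegative functions (see \cite{LT}, and \cite{GLT} for radial functions). Changes of sign were admitted by Dyachenko, Mukanov, and Tikhonov \cite{DMT} for series, and by Debernardi \cite{De} for Hankel transforms.

For nonradial functions of $d$ variables there are two notions of monotonicity. The first one controls the mixed difference of order $d$. One may then sum or integrate by parts in all variables at once, and the one-dimensional range of parameters is preserved \cite{Mo,DT08}. In this setting, results without a sign condition are due to Oganesyan \cite{Og} for double series and to Tokmagambetov \cite{To} for Fourier transforms on $\R^d$.

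This paper deals with the second notion. We call a function or a multiple sequence \textit{monotone} if it is nonnegative and nonincreasing in each variable. The indicator of the simplex $x_1+\cdots+x_d<1$ is monotone but has infinite mixed variation, so the results just mentioned do not apply to it. The theory is in fact different: Dyachenko \cite{Dy86,Dy93} found that for monotone coefficients the relation
\begin{equation}\label{EQhl}
\Vert F\Vert_{L^q}^q\asymp \sum_{m\in\N^d}(m_1\cdots m_d)^{q-2}|a_m|^q
\end{equation}
holds for $2d/(d+1)<q<\infty$ and fails for smaller $q$ (see also \cite{DNN}). Anisotropic Lebesgue and Lorentz spaces were considered by Nursultanov \cite{Nu} and, in connection with Boas' conjecture, by Mukanov \cite{Mu}. We settle two questions which, to our knowledge, have not had complete answers. For which weights does Boas' equivalence hold under monotonicity in each variable? And for which $p$ does monotonicity of the coefficients of an $L^p$ function prevent the divergence of rectangular partial sums discovered by Fefferman \cite{Fe}?

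Let us fix the notation. Throughout, $d\geq 2$, $\N=\{1,2,\ldots\}$, $\R_+=(0,\infty)$, and all functions are Borel measurable. For vectors, $xy$, $1/x$, $2^n$, and $x\leq y$ are understood coordinatewise, while $x\cdot y$ is the scalar product. We put $\Pi(x)=x_1\cdots x_d$, $x^\theta=\prod_j x_j^{\theta_j}$, and $|n|=\sum_j|n_j|$. The unit vectors are $e_j$, and $\one_I=\sum_{j\in I}e_j$, $\one=(1,\ldots,1)$. A \textit{box} is a product of intervals, and
\[
R_n=\prod_{j=1}^d\,[2^{n_j},2^{n_j+1}),\qquad n\in\Z^d.
\]

For a function $g$ on $R_0=[1,2)^d$, let $V_j(g)$ be the total variation of $g$ in $x_j\in[1,2)$, integrated over the remaining variables, and let $[g]=\sup_{R_0}|g|+\sum_j V_j(g)$. For $f:\R_+^d\to\C$ we write
\[
[f]_n=[f(2^n\,\cdot)],\qquad A_n=A_n(f)=\frac1{|R_n|}\int_{R_n}|f(x)|\,dx .
\]
A locally integrable $f$ is \textit{general monotone} ($f\in GM^d$) if there are $C>0$ and $\nu\in\N$ such that
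\begin{equation}\label{EQgm}
[f]_n\leq C\max_{|l|\leq\nu}A_{n+l},\qquad n\in\Z^d.
\end{equation}
This class contains all monotone functions, as well as the locally integrable complex-valued functions that satisfy \eqref{EQgm1} in each variable with fixed constants (see Section~\ref{SECgm}). With a sequence $a=\{a_m\}_{m\in\N^d}$ we associate the function $f_a$ equal to $a_m$ on $m+[-\frac12,\frac12)^d$ and to zero elsewhere, and $a\in GM^d$ means that $f_a\in GM^d$. Implied constants may depend on $C$ and $\nu$.

Fix $\epsilon\in\{0,1\}^d$, and let $K(x)=\prod_j\kappa_j(x_j)$, where $\kappa_j=\cos$ if $\epsilon_j=0$ and $\kappa_j=\sin$ if $\epsilon_j=1$. We shall compare the two functions
\[
Tf(y)=\int_{\R_+^d}f(x)K(xy)\,dx,\qquad f^\sharp(y)=\frac{f(1/y)}{\Pi(y)}.
\]
The first is, up to a constant, the Fourier transform of the extension of $f$ that is even or odd in each variable. If $f$ is not integrable, $Tf$ is the limit in $L^1_{loc}(\R_+^d)$ of $T(f\chi_P)$, as compact boxes $P$ exhaust $\R_+^d$.

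A weight $w:\R_+^d\to\R_+$ is \textit{doubling} if $w(y)\asymp w(z)$ whenever $y\leq z\leq 2y$. For $1\leq q\leq\infty$ we set
\[
\Vert F\Vert_{q,w}=\Vert wF\Vert_{L^q(\R_+^d,\,dy/\Pi(y))},\qquad s=\frac{1}{\max\{q,2\}}.
\]
We say that a doubling weight is \textit{admissible} if there is $\delta\in(0,1)$ such that, uniformly in $y\in\R_+^d$ and $t\in\N$,
\begin{align}
w(2^{t\one_I}y)&\lesssim 2^{t(1+s(|I|-1)-\delta)}w(y),&&\emptyset\neq I\subset\{1,\ldots,d\},\label{EQw1}\\
w(2^{-te_j}y)&\lesssim 2^{t(\epsilon_j-\delta)}w(y),&&j=1,\ldots,d.\label{EQw2}
\end{align}
No product structure is required of $w$. The answer to the first question is the following.

\begin{theorem}\label{THMmain}
Let $1\leq q\leq\infty$ and let $w$ be doubling.
\begin{enumerate}
\item If $w$ is admissible, and $f\in GM^d$ is integrable or satisfies $\Vert f^\sharp\Vert_{q,w}<\infty$, then $Tf$ exists and
\begin{equation}\label{EQboas}
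\Vert Tf\Vert_{q,w}\asymp\Vert f^\sharp\Vert_{q,w}.
\end{equation}
\item If the inequality $\lesssim$ in \eqref{EQboas} holds for all integrable $f\in GM^d$, then $w$ is admissible.
\item If \eqref{EQw1} holds for $|I|=1$, then in \textnormal{(ii)} it is enough to assume the inequality for bounded monotone functions of bounded support.
\end{enumerate}
\end{theorem}

Taking $w(y)=y^\theta$, we obtain the exact range of power weights.

\begin{corollary}\label{CORpower}
Let $1\leq q\leq\infty$ and $\theta_j<1$ for all $j$. The equivalence
\[
\Vert y^{\theta}\,Tf\Vert_{L^q(dy/\Pi(y))}\asymp\Vert x^{\one-\theta}f\Vert_{L^q(dx/\Pi(x))}
\]
holds for all monotone $f$ with finite right-hand side if and only if
\begin{equation}\label{EQrange}
\theta_j>-\epsilon_j\quad\text{for all }j,\qquad\text{and}\qquad\sum_{j=1}^d(\theta_j-s)^+<1-s.
\end{equation}
The same is true for $f\in GM^d$.
\end{corollary}

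For $q<\infty$ the assumption $\theta_j<1$ costs nothing, since otherwise no nonzero monotone function has finite right-hand side. In contrast with the one-dimensional and radial cases, the range \eqref{EQrange} depends on $q$. It also couples the exponents of different variables, which does not happen under conditions on mixed differences.

There is a parallel statement for series.

\begin{theorem}\label{THMseries}
Let $1\leq q\leq\infty$. Let $F\in L^1((0,\pi)^d)$, extended by zero to $\R_+^d$, have the Fourier series $\sum_{m\in\N^d}a_mK(my)$ with $a\in GM^d$. If $w$ is admissible, then
\[
\Vert F\Vert_{q,w}\asymp\big\Vert w(1/m)\Pi(m)^{1/q'}a_m\big\Vert_{\ell^q(\N^d)}.
\]
The inequality $\gtrsim$ holds for every doubling $w$ satisfying \eqref{EQw1} for $|I|=1$. If $w(y)=y^\theta$ with all $\theta_j<1$, then \eqref{EQrange} is necessary for $\lesssim$, even for monotone coefficients.
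\end{theorem}

With $w=\Pi^{1/q}$, this extends Dyachenko's relation \eqref{EQhl} to complex coefficients $a\in GM^d$, in the whole range $2d/(d+1)<q<\infty$.

We turn to the second question. We denote by $S_M$ the sum of the terms of a series with $m\leq M$. Convergence is meant in the sense of Pringsheim, that is, as $\min_jM_j\to\infty$.

\begin{theorem}\label{THMae}
Let $1\leq p\leq\infty$, and consider functions $F\in L^p(\T^d)$ with Fourier series $\sum_{m\in\N^d}a_me^{im\cdot y}$.
\begin{enumerate}
\item If $p>2d/(d+1)$ and $a\in GM^d$, then the series converges to $F$ almost everywhere.
\item The same holds if $d=2$, $p=4/3$, and $a$ is monotone.
\item If $d\geq3$ and $p\leq 2d/(d+1)$, or if $d=2$ and $p<4/3$, then there is such an $F$ with monotone coefficients for which
\[
\limsup_{\min M_j\to\infty}|S_M(y)|=\infty\qquad\text{for every }y\in\T^d.
\]
\end{enumerate}
\end{theorem}

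Part (ii) does not extend to $GM^2$ (Remark~\ref{REMendpoint}). Convergence of multiple series with monotone coefficients was investigated in \cite{Dy86,DDN} (see also the survey \cite{Dy92}), and we claim no novelty for the monotone case of (i). For $1<p<4/3$, Dyachenko \cite{Dy86} constructed double series with monotone coefficients, for which the sum in \eqref{EQhl} with $q=p$ is finite and which diverge over squares almost everywhere. Unlike the series in (iii), those are not Fourier series of $L^p$ functions (see the discussion in \cite{Og}).

Our last result is a Chaundy--Jolliffe criterion \cite{CJ}. For real general monotone coefficients in one variable it is proved in \cite{FTZ}. The criteria for double series in \cite{ZS,KM} involve mixed differences and assume nonnegativity in the necessity part.

\begin{theorem}\label{THMcj}
For the series $\sum_{m\in\N^d}a_m\prod_j\sin m_jy_j$ with $a\in GM^d$, the following are equivalent\textnormal{:}
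\begin{enumerate}
\item $\Pi(m)a_m\to0$ as $\max_jm_j\to\infty$\textnormal{;}
\item the series converges uniformly\textnormal{;}
\item it is the Fourier series of a continuous function on $\T^d$.
\end{enumerate}
\end{theorem}

The idea that we take from \cite{De} is that a general monotone function is controlled by its smooth averages. On a \textit{good} dyadic scale there is little cancellation, and every \textit{bad} scale is dominated by a good one. Good and bad scales originate in \cite{DT18}, and the use of averages in Boas' problem goes back to \cite{Sa}. We show that this principle holds on the lattice of scales $\Z^d$ and needs only first-order variations.

Section~\ref{SECprelim} collects facts on weights and the estimate for the transform of one dyadic piece. Section~\ref{SECgm} contains the averaging principle, Theorem~\ref{THMaverage}. In Section~\ref{SECexist} we show that $Tf$ exists and relate it to the averages of $f$. Theorems~\ref{THMmain} and~\ref{THMseries} are proved in Section~\ref{SECboas}, and Theorems~\ref{THMae} and~\ref{THMcj} in Section~\ref{SECconv}.

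\section{Preliminary concepts}\label{SECprelim}
\subsection{Weights}
Let $w$ be doubling and put $W_n=w(2^n)$. There is $\rho>0$ such that $W_n\leq2^{\rho|n-m|}W_m$ for all $n,m\in\Z^d$. Denote by $M_q(F,k)$ the norm of $F$ in $L^q(R_k,dy/|R_k|)$. Then
\begin{equation}\label{EQdisc}
\Vert F\Vert_{q,w}\asymp\Vert W_kM_q(F,k)\Vert_{\ell^q},\qquad
\Vert f^\sharp\Vert_{q,w}\asymp\big\Vert W_{-n}|R_n|M_q(f,n)\big\Vert_{\ell^q}.
\end{equation}
Since $A_n\leq M_q(f,n)\leq[f]_n$, for $f\in GM^d$ we have
\begin{equation}\label{EQdiscgm}
\Vert f^\sharp\Vert_{q,w}\asymp\big\Vert W_{-n}|R_n|A_n\big\Vert_{\ell^q}\asymp\big\Vert W_{-n}|R_n|[f]_n\big\Vert_{\ell^q}.
\end{equation}

With $k_j^\pm=\max\{\pm k_j,0\}$, define
\[
\psi(k)=(1-s)\max_jk_j^++s\sum_jk_j^++\sum_j\epsilon_jk_j^-,\qquad k\in\Z^d.
\]
Let $\mathcal V$ consist of the vectors $\one_I$, $I\neq\emptyset$, and $-e_j$. Admissibility means that for every $v\in\mathcal V$,
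\begin{equation}\label{EQdirection}
W_{n+tv}\lesssim2^{t(\psi(v)-\delta)}W_n,\qquad n\in\Z^d,\quad t\in\N.
\end{equation}

\begin{lemma}\label{LEMweight}
If $w$ is admissible, then $W_{n+k}\lesssim2^{\psi(k)-\delta|k|/d}W_n$ for all $n,k\in\Z^d$.
\end{lemma}
\begin{proof}
Using the level sets of the positive part of $k$, write $k=\sum_it_i\one_{I_i}+\sum_jk_j^-(-e_j)$, where the nonempty sets $I_i$ are nested, $t_i\in\N$, and at most $d$ terms are nonzero. Then $\sum_it_i=\max_jk_j^+$ and $\sum_it_i|I_i|=\sum_jk_j^+$. Hence
\[
\psi(k)=\sum_it_i\psi(\one_{I_i})+\sum_jk_j^-\psi(-e_j),\qquad \sum_it_i+\sum_jk_j^-\geq\frac{|k|}{d},
\]
and it remains to apply \eqref{EQdirection} once for each term.
\end{proof}

For $N\in\N$ and $n\in\Z^d$, let
\[
\Psi_n^NF=\int_{\R_+^d}|F(2^{-n}y)|\prod_j(1+y_j)^{-N}\,dy.
\]

\begin{lemma}\label{LEMpsi}
Let $w$ be doubling and satisfy \eqref{EQw1} for $|I|=1$. If $N\geq\rho+2$, then $\Vert W_{-n}\Psi_n^NF\Vert_{\ell^q}\lesssim\Vert F\Vert_{q,w}$.
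\end{lemma}
\begin{proof}
Splitting the integral over the boxes $R_k$, and changing one coordinate of the weight at a time, we get
\[
\Psi_n^NF\lesssim\sum_kM_1(F,k-n)\prod_j2^{k_j-Nk_j^+},\qquad W_{-n}\lesssim W_{k-n}\prod_j2^{(1-\delta)k_j^-+\rho k_j^+}.
\]
Thus $W_{-n}\Psi_n^NF\lesssim\sum_k2^{-\delta|k|}W_{k-n}M_q(F,k-n)$, and Young's convolution inequality applies.
\end{proof}

\subsection{The transform of a dyadic piece}
The next estimate replaces integration by parts in all variables. Its proof uses differences, as in the theorems of Bernstein and Zygmund on absolute convergence \cite[Ch. VI]{Zy}. We write $\widehat G(\xi)=\int G(x)e^{ix\cdot\xi}\,dx$.

\begin{lemma}\label{LEMblock}
For $1\leq q\leq\infty$, every box $P$, and all $n,k\in\Z^d$,
\[
M_q\big(T(f\chi_{R_n\cap P}),k\big)\lesssim2^{-\psi(k+n)}|R_n|[f]_n.
\]
\end{lemma}
\begin{proof}
We have $[f\chi_P]_n\leq(2d+1)[f]_n$. After a dilation it is therefore enough to show that $M_q(Tg,k)\lesssim2^{-\psi(k)}$ when $g$ vanishes outside $R_0$ and $[g]\leq1$. Since $M_q\leq M_2$ for $q\leq2$, we may assume $q\geq2$, so that $s=1/q$.

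Let $I=\{j:k_j>0\}$ and $\eta=\prod_j2^{-\epsilon_jk_j^-}$. Fix $y_j\in[2^{k_j},2^{k_j+1})$ for $j\notin I$. On $R_0$ we have $\prod_{j\notin I}|\kappa_j(x_jy_j)|\lesssim\eta$, which settles the case $I=\emptyset$. Otherwise, let $G$ be the function on $\R^I$ obtained by integrating $g(x)\prod_{j\notin I}\kappa_j(x_jy_j)$ in the variables $x_j$, $j\notin I$. The inequality $\int_\R|u(t+h)-u(t)|\,dt\leq h\Var_\R u$ gives, for $j\in I$ and $h>0$,
\[
\Vert G\Vert_\infty\lesssim\eta,\qquad\Vert G(\cdot+he_j)-G\Vert_1\lesssim\eta h.
\]
So $\Vert G(\cdot+he_j)-G\Vert_{q'}\lesssim\eta h^{1-s}$, and by the Hausdorff--Young inequality
\[
\Vert(e^{-ih\xi_j}-1)\widehat G(\xi)\Vert_{L^q(\R^I)}\lesssim\eta h^{1-s}.
\]
Choose $j$ with the largest $k_j$, and $h=2^{-k_j}$. Then $|e^{-ih\xi_j}-1|\geq2\sin\frac12$ for $2^{k_j}\leq|\xi_j|<2^{k_j+1}$. As $Tg(y)$ is a fixed linear combination of the values of $\widehat G$ at the points $(\pm y_l)_{l\in I}$, its $L^q$ norm over $\prod_{l\in I}[2^{k_l},2^{k_l+1})$ is $\lesssim\eta2^{-(1-s)k_j}$. Normalizing the measure contributes the factor $\prod_{l\in I}2^{-sk_l}$. The bound is uniform in the fixed variables, and the lemma follows.
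\end{proof}

\section{General monotone functions}\label{SECgm}
We first check the examples given in the introduction. If $f$ is monotone, then
\[
[f]_n\leq(d+1)f(2^n)\leq(d+1)A_{n-\one}.
\]
If $a$ is a monotone sequence, then $f_a$ vanishes on $R_n$ unless $n\geq-\one$. In that case
\begin{equation}\label{EQmonseq}
[f_a]_n\leq(d+1)f_a(2^n)\leq(d+1)A_{\tilde n}(f_a),\qquad\tilde n_j=\max\{n_j-1,-1\}.
\end{equation}
Finally, in \eqref{EQgm1} we may take $\lambda\geq2$, and then the right-hand side also dominates $\sup_{[x,2x]}|f|$. If this condition holds uniformly in each of $d$ variables, then using it in all the variables successively bounds the supremum in $[f]_n$, and integrating it bounds the variations. This gives \eqref{EQgm}.

The following theorem is our counterpart of the estimate for the maximal averaging operator in \cite{De}.

\begin{theorem}\label{THMaverage}
Given $r,C>0$ and $\nu\in\N$, there is a finite family $\mathcal F\subset C_c^\infty((1,2)^d)$ with the following property. If $f$ satisfies \eqref{EQgm} and $2^{-r|n|}A_n\to0$ as $|n|\to\infty$, then for every $m\in\Z^d$,
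\[
A_m\leq2\sup_{n\in\Z^d}2^{-r|n-m|}\Phi_n,\qquad\text{where}\quad\Phi_n=\sum_{\varphi\in\mathcal F}\bigg|\int f(2^nx)\varphi(x)\,dx\bigg|.
\]
\end{theorem}

Call $n\in\Z^d$ \textit{good} if $\max_{|l|\leq\nu}A_{n+l}\leq2^{r\nu}A_n$, and \textit{bad} otherwise. In \cite{De}, a good number provides an interval on which the function is large and keeps its sign. Here a subdivision into small cubes plays that role. Subdivisions are used for the same purpose, under conditions on mixed differences, in \cite{Og,To}.

\begin{lemma}\label{LEMgood}
There is a finite family $\mathcal F\subset C_c^\infty((1,2)^d)$, depending only on $d,r,C,\nu$, such that $A_n\leq2\Phi_n$ whenever $f$ satisfies \eqref{EQgm} and $n$ is good.
\end{lemma}
\begin{proof}
Take an integer $L\geq2^{r\nu+1}C$ and split $R_0$ into $L^d$ equal cubes $Q$. For each of them choose $\varphi_Q\in C_c^\infty(\operatorname{int}Q)$ with $\Vert\chi_Q-\varphi_Q\Vert_1\leq|Q|/L$. These functions form $\mathcal F$.

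Let $g=f(2^n\,\cdot)$, and let $g_Q$ be its mean over $Q$. Join $x,z\in Q$ by changing one coordinate at a time. Then $|g(x)-g(z)|$ is at most the sum of the variations of $g$ along $d$ segments crossing $Q$. Averaging in $z$, integrating in $x$, and summing over $Q$, we obtain
\[
\sum_Q\int_Q|g-g_Q|\leq\frac1L\sum_jV_j(g).
\]
Moreover, $|\int_Qg|\leq|\int g\varphi_Q|+L^{-1}|Q|\sup_{R_0}|g|$. Hence $A_n=\int_{R_0}|g|\leq\Phi_n+[g]/L$. If $n$ is good, then $[g]\leq C2^{r\nu}A_n\leq LA_n/2$, and the claim follows.
\end{proof}

The chains of bad numbers in \cite{De} rely on the order of $\Z$. On $\Z^d$ we go directly to the end of the chain by a maximization, as in the selection of P\'olya peaks.

\begin{lemma}\label{LEMbad}
If $2^{-r|n|}A_n\to0$, then for every $m\in\Z^d$ there is a good $n$ with $A_m\leq2^{-r|n-m|}A_n$.
\end{lemma}
\begin{proof}
The sequence $2^{-r|n-m|}A_n$ tends to zero, so it attains its maximum at some $n$. This maximum is at least $A_m$. For $|l|\leq\nu$ we have $A_{n+l}\leq2^{r(|n+l-m|-|n-m|)}A_n\leq2^{r\nu}A_n$, so $n$ is good.
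\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMaverage}]
Apply Lemma~\ref{LEMgood} to the index $n$ given by Lemma~\ref{LEMbad}.
\end{proof}

\section{Existence of $Tf$ and averages of $f$}\label{SECexist}
\subsection{Convergence of the integral}

\begin{proposition}\label{PROPupper}
Let $w$ be admissible, $f\in GM^d$, and $\Vert f^\sharp\Vert_{q,w}<\infty$. Then the functions $T(f\chi_P)$, where $P\subset\R_+^d$ is a compact box, are bounded in each $L^q(R_k)$, and converge there as $P$ exhausts $\R_+^d$. Their limit $F=Tf$ satisfies $\Vert F\Vert_{q,w}\lesssim\Vert f^\sharp\Vert_{q,w}$ and
\begin{equation}\label{EQparseval}
\int f\varphi=\Big(\frac2\pi\Big)^d\int F\,T\varphi,\qquad\varphi\in C_c^\infty(\R_+^d),
\end{equation}
with absolutely convergent integrals over $\R_+^d$.
\end{proposition}
\begin{proof}
Put $b_n=W_{-n}|R_n|[f]_n$, so that $\Vert b\Vert_{\ell^q}\asymp\Vert f^\sharp\Vert_{q,w}$ by \eqref{EQdiscgm}. By Lemmas~\ref{LEMweight} and~\ref{LEMblock}, uniformly in all boxes $P$,
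\[
W_kM_q\big(T(f\chi_{R_n\cap P}),k\big)\lesssim2^{-\delta|k+n|/d}\,b_n.
\]
The right-hand side is summable in $n$, and each $R_n$ is eventually contained in $P$. This proves the boundedness, and the convergence to $F=\sum_nT(f\chi_{R_n})$. By Young's inequality, $H=\sum_n|T(f\chi_{R_n})|$ satisfies $\Vert H\Vert_{q,w}\lesssim\Vert b\Vert_{\ell^q}$, and $|F|\leq H$.

By Fubini's theorem and Fourier inversion, $\int T(f\chi_{R_n})\,T\varphi=(\pi/2)^d\int_{R_n}f\varphi$. Since $T\varphi$ decays rapidly, Lemma~\ref{LEMpsi} shows that $H|T\varphi|$ is integrable. Summing over $n$ gives \eqref{EQparseval}.
\end{proof}

\subsection{Estimates of the averages}

\begin{lemma}\label{LEMtest}
Suppose that one of the following holds\textnormal{:}
\begin{enumerate}
\item $f$ and $F$ satisfy \eqref{EQparseval}\textnormal{;}
\item $F$ is integrable and vanishes outside $(0,\pi)^d$, and $f=f_a$ with $a_m=(2/\pi)^d\int F(y)K(my)\,dy$.
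\end{enumerate}
Then for $\varphi\in C_c^\infty((1,2)^d)$, $N\in\N$, and $n\in\Z^d$,
\[
|R_n|\bigg|\int f(2^nx)\varphi(x)\,dx\bigg|\leq C_{\varphi,N}\Psi_n^NF.
\]
\end{lemma}
\begin{proof}
Let $\phi(x)=\varphi(2^{-n}x)$, so that the left-hand side is $|\int f\phi|$. In case (i), use that $T\phi(y)=|R_n|T\varphi(2^ny)$ and that $T\varphi$ decays rapidly.

In case (ii) we may assume $n\geq-\one$, since otherwise $f\phi=0$. Let $c_m$, $m\in\Z^d$, be the integral of $\phi$ over $m+[-\frac12,\frac12)^d$. Then $c_m=0$ outside $\N^d$, and
\[
\int f\phi=\sum_ma_mc_m=\Big(\frac2\pi\Big)^d\int F(y)\sum_mc_mK(my)\,dy.
\]
For a multi-index $\alpha$, the finite differences of $c$ satisfy
\[
\sum_m|\Delta^\alpha c_m|\leq\Vert\partial^\alpha\phi\Vert_1=|R_n|2^{-\alpha\cdot n}\Vert\partial^\alpha\varphi\Vert_1.
\]
This quantity bounds $|\sum_mc_me^{im\cdot y}|\prod_j|1-e^{iy_j}|^{\alpha_j}$. Using all $\alpha\in\{0,N\}^d$ and the inequality $|1-e^{it}|\geq2|t|/\pi$ for $|t|\leq\pi$, we get
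\[
\Big|\sum_mc_mK(my)\Big|\leq C_{\varphi,N}|R_n|\prod_j(1+2^{n_j}y_j)^{-N},\qquad y\in(0,\pi)^d.
\]
A change of variables completes the proof.
\end{proof}

If, in the situation of Lemma~\ref{LEMtest}, $f\in GM^d$ and $2^{-r|n|}A_n\to0$, then Theorem~\ref{THMaverage} and the inequality $|R_m|\leq2^{|n-m|}|R_n|$ yield
\begin{equation}\label{EQkey}
|R_m|A_m\lesssim\sup_{n\in\Z^d}2^{-(r-1)|n-m|}\,\Psi_n^NF,\qquad m\in\Z^d,
\end{equation}
with a constant depending only on $d,r,N,C,\nu$.

\section{Boas' problem}\label{SECboas}
\subsection{Weighted norm inequalities}
We begin with the lower estimate. It does not assume that $\Vert f^\sharp\Vert_{q,w}$ is finite, and it applies to transforms understood in the weak sense \eqref{EQparseval}.

\begin{theorem}\label{THMlower}
Let $1\leq q\leq\infty$, and let $w$ be doubling and satisfy \eqref{EQw1} for $|I|=1$. Let $f\in GM^d$ and $F$ be as in Lemma~\ref{LEMtest}, and suppose that $A_n=O(2^{r_0|n|})$ for some $r_0$. Then
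\[
\Vert f^\sharp\Vert_{q,w}\lesssim\Vert F\Vert_{q,w},
\]
with a constant independent of $r_0$.
\end{theorem}
\begin{proof}
Assume that the right-hand side is finite. Fix $N\geq\rho+2$, and take $r\geq\rho+2$ with $r>r_0$. By \eqref{EQkey},
\[
W_{-m}|R_m|A_m\lesssim\sum_n2^{-|n-m|}W_{-n}\Psi_n^NF.
\]
Young's inequality, Lemma~\ref{LEMpsi}, and \eqref{EQdiscgm} give the estimate with a constant depending on $r$. In particular, $W_{-n}|R_n|A_n$ is bounded, so that $A_n=O(2^{(\rho+1)|n|})$. We can now repeat the argument with $r=\rho+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain} \textnormal{(i)}]
The existence of $Tf$ and the upper estimate are contained in Proposition~\ref{PROPupper} if $\Vert f^\sharp\Vert_{q,w}<\infty$, and are trivial in the remaining case. Identity \eqref{EQparseval} holds with $F=Tf$, either by that proposition or, for integrable $f$, by Fubini's theorem. In both cases $A_n=O(2^{(\rho+1)|n|})$, so Theorem~\ref{THMlower} gives the lower estimate.
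\end{proof}

\subsection{Necessity of the conditions on the weight}
For a real $g\in L^1(\R_+^d)$ let $g_n(x)=|R_n|g(2^nx)$, so that $Tg_n(y)=Tg(2^{-n}y)$. Denote by $\mathcal G$ the real linear space of those $g$ for which
\begin{equation}\label{EQsuper}
\Big\Vert\sum_n\beta_nTg_n\Big\Vert_{q,w}\leq C_g\Vert\beta_nW_n\Vert_{\ell^q}
\end{equation}
for all finitely supported real sequences $\beta$. The gain $\delta$ in \eqref{EQdirection} will come from a summation argument of Bari--Stechkin type.

\begin{lemma}\label{LEMimprove}
Let $w$ be doubling, $g\in\mathcal G$, and $v\in\mathcal V$. Suppose that for all large $t\in\N$,
\begin{equation}\label{EQlarge}
M_q(Tg,tv)\gtrsim2^{-t\psi(v)}\quad\text{if }q<\infty,\qquad\int_1^2|Tg(\tau2^{tv})|\,d\tau\gtrsim2^{-t\psi(v)}\quad\text{if }q=\infty.
\end{equation}
Then \eqref{EQdirection} holds for this $v$ and some $\delta>0$.
\end{lemma}
\begin{proof}
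Fix $n$ and put $u_l=2^{-l\psi(v)}W_{n+lv}$, $l\in\Z$. Consecutive terms of this sequence are comparable. Below, $B>1$ is independent of $n$ and $l$.

Let $q<\infty$. Apply \eqref{EQsuper} to the single function $g_{n+lv}$, and keep only the boxes $R_{n+(l+t)v}$ on the left. By \eqref{EQlarge}, $U_l:=\sum_{t\geq0}u_{l+t}^q\leq Bu_l^q$. Hence $U_{l+1}\leq(1-1/B)U_l$, and $u_t^q\leq B(1-1/B)^tu_0^q$.

Let $q=\infty$. Since $Tg$ is continuous and $w$ is doubling, \eqref{EQsuper} is a bound at every point. Choosing $\beta_m=\pm1/W_m$, we get $w(y)\sum_m|Tg(2^{-m}y)|/W_m\lesssim1$ for all $y$. Put $y=\tau2^{n+lv}$, keep the terms with $m=n+(l-t)v$, and integrate over $\tau\in[1,2]$. This gives $U_l:=\sum_{t\geq0}1/u_{l-t}\leq B/u_l$. Hence $U_{l-1}\leq(1-1/B)U_l$, and $u_t\leq B(1-1/B)^tu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain} \textnormal{(iii)}]
Let $h$ be bounded, monotone, and zero outside $(0,1)^d$. If $\beta\geq0$ is finitely supported, then $f=\sum_n\beta_nh_n$ is monotone, bounded, and of bounded support. By \eqref{EQw1} with $|I|=1$, for $y\in R_k$,
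\[
w(y)f^\sharp(y)\lesssim\sum_{n\leq k}2^{-|k-n|}W_k\beta_n\lesssim\sum_{n\leq k}2^{-\delta|k-n|}W_n\beta_n.
\]
So $\Vert f^\sharp\Vert_{q,w}\lesssim\Vert\beta_nW_n\Vert_{\ell^q}$. Splitting a real $\beta$ into its positive and negative parts, we conclude that $h\in\mathcal G$. Also $\eta h\in\mathcal G$ for every real $\eta\in C^1([0,1]^d)$. Indeed, if $\ell(x)=c(d+1-\sum_jx_j)$ and $c$ is large, then both $(\eta+\ell)h$ and $\ell h$ are monotone.

The one-dimensional transform of $\chi_{(0,1)}$ in the variable $x_j$ is $\sin y_j/y_j$ or $(1-\cos y_j)/y_j$, and is comparable to $y_j^{\epsilon_j}$ on $(0,2]$. Thus $g=\chi_{(0,1)^d}$ satisfies \eqref{EQlarge} with $v=-e_j$, which proves \eqref{EQw2}.

It remains to find $g\in\mathcal G$ satisfying \eqref{EQlarge} for $v=\one_I$, $|I|\geq2$. In the variables outside $I$ we use the factors $\chi_{(0,1)}$, whose transforms are comparable to $1$ on $[1,2]$. We may therefore assume, to simplify the notation, that $I=\{1,\ldots,d\}$.

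\textit{The case $q\leq2$.} Here $\psi(\one)=(d+1)/2$. Let $g(x)=x^\epsilon\chi_{\{|x|_2<1\}}$, where $|\cdot|_2$ is the Euclidean norm. The cosine transform of $\chi_{\{|x|_2<1\}}$ is $c_d|y|_2^{-d/2}J_{d/2}(|y|_2)$. Differentiate this formula in the variables with $\epsilon_j=1$, using $(z^{-\mu}J_\mu(z))'=-z^{-\mu}J_{\mu+1}(z)$. The result is
\[
Tg(y)=c_d\,y^\epsilon|y|_2^{-\mu}J_\mu(|y|_2),\qquad\mu=d/2+|\epsilon|.
\]
Since $J_\mu(z)=\sqrt{2/(\pi z)}\cos(z-\mu\pi/2-\pi/4)+O(z^{-3/2})$ (see \cite[Ch. IV]{SW} for these facts), integration in polar coordinates gives $M_q(Tg,t\one)\geq M_1(Tg,t\one)\gtrsim2^{-t(d+1)/2}$ for large $t$.

\textit{The case $q>2$.} Here $\psi(\one)=1+(d-1)/q$. Let $g=\eta\chi_{\{x_1+\cdots+x_d<1\}}$, where $0\leq\eta\in C_c^\infty((0,1)^d)$ and $\eta(\one/d)>0$. Integration by parts in the direction $e_j-e_l$ produces no boundary terms, so $\widehat g(\xi)=O(|\xi_j-\xi_l|^{-2})$. When $K$ is expanded into exponentials, only the two terms in which all signs agree can be large, and
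\[
Tg(y)=2^{1-d}\re\big(i^{-|\epsilon|}\widehat g(y)\big)+O(4^{-t}),\qquad y\in R_{t\one}.
\]
Write $y=\lambda\one+(z,0)$ with $z\in\R^{d-1}$, $|z|\leq c<1$. Then
\[
\widehat g(y)=\int_0^1e^{i\lambda u}G_z(u)\,du,\qquad G_z(u)=\int_{\R^{d-1}}\eta\Big(x',u-\sum_{j<d}x_j'\Big)e^{iz\cdot x'}\,dx'.
\]
The functions $G_z$ are smooth, uniformly in $z$, and vanish near $u=0$. Hence $\widehat g(y)=(i\lambda)^{-1}e^{i\lambda}G_z(1)+O(\lambda^{-2})$. If $c$ is small, then $|G_z(1)|\geq G_0(1)/2>0$. Consequently, for large $t$,
\[
\int_{2^t+1}^{2^{t+1}-1}|Tg(\lambda\one+(z,0))|\,d\lambda\gtrsim1,\qquad|z|\leq c.
\]
For $q=\infty$ we take $z=0$ and obtain \eqref{EQlarge}. For $q<\infty$, H\"older's inequality and integration in $z$ give $M_q(Tg,t\one)^q\gtrsim2^{-td}2^{t(1-q)}$, which is again \eqref{EQlarge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain} \textnormal{(ii)}]
By (iii), we only need \eqref{EQw1} for $|I|=1$. Let $g=\chi_{[1/4,1/2)^d}$. A finite sum $f=\sum_n\beta_ng_n$ is constant on each dyadic box. Hence it satisfies \eqref{EQgm} with $C=1$, and $\Vert f^\sharp\Vert_{q,w}\asymp\Vert\beta_nW_n\Vert_{\ell^q}$ by \eqref{EQdisc}. Thus $g\in\mathcal G$. Furthermore,
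\[
Tg(y)=\prod_j\frac{2\kappa_j(3y_j/8)\sin(y_j/8)}{y_j}.
\]
Each factor is positive on $[1,2]$, and each numerator is a nonzero periodic function. So \eqref{EQlarge} holds for $v=e_j$, and Lemma~\ref{LEMimprove} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORpower}]
For $w(y)=y^\theta$, condition \eqref{EQw2} says that $\theta_j>-\epsilon_j$. Condition \eqref{EQw1} says that $\sum_{j\in I}(\theta_j-s)<1-s$, and for $|I|=1$ this is the assumption $\theta_j<1$. Now use parts (i) and (iii) of Theorem~\ref{THMmain}.
\end{proof}

\subsection{Fourier series}
For the series $\sum a_mK(my)$ and $P_M=\prod_j(0,M_j+\frac12)$ we have
\begin{equation}\label{EQstep}
T(f_a\chi_{P_M})(y)=\sigma(y)S_M(y),\qquad\sigma(y)=\prod_j\frac{\sin(y_j/2)}{y_j/2},
\end{equation}
and $(2/\pi)^d\leq\sigma\leq1$ on $(0,\pi)^d$.

\begin{proof}[Proof of Theorem~\ref{THMseries}]
The sequence norm in the statement is comparable to $\Vert f_a^\sharp\Vert_{q,w}$. Since $a$ is bounded, the inequality $\gtrsim$ is a case of Theorem~\ref{THMlower}.

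Let $w$ be admissible and $\Vert f_a^\sharp\Vert_{q,w}<\infty$. By Proposition~\ref{PROPupper} and \eqref{EQstep}, the sums $S_M$ are bounded and converge to $Tf_a/\sigma$ in $L^1$ of each compact subset of $(0,\pi)^d$. Their Fej\'er means then have the same limit. But these means converge to $F$ in $L^1$. So $F=Tf_a/\sigma$ on $(0,\pi)^d$, and the inequality $\lesssim$ follows from Proposition~\ref{PROPupper}.

Finally, let $w(y)=y^\theta$, and suppose that $\lesssim$ holds for finitely supported monotone sequences. Given a bounded monotone $f$ of bounded support, put $a_m=f(m/L)$ and $h_L(x)=f_a(Lx)$. Then $h_L(x)\leq f(x/2)$, and $h_L\to f$ as $L\to\infty$ at the points of continuity of $f$, hence almost everywhere. By \eqref{EQstep} and homogeneity,
\[
\Vert\chi_{(0,\pi L)^d}Th_L\Vert_{q,w}\lesssim\Vert h_L^\sharp\Vert_{q,w}\lesssim\Vert f^\sharp\Vert_{q,w}.
\]
Since $Th_L\to Tf$ pointwise, Fatou's lemma gives $\Vert Tf\Vert_{q,w}\lesssim\Vert f^\sharp\Vert_{q,w}$. By Theorem~\ref{THMmain} (iii), \eqref{EQrange} holds.
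\end{proof}

\section{Convergence of multiple series}\label{SECconv}
\subsection{Almost everywhere convergence}
For the endpoint $d=2$, $p=4/3$, we need the theorems of Carleson and Hunt \cite{Hu} and of Sj\"olin \cite{Sj}.

\begin{thmletter}\label{THMcarleson}
For every finitely supported sequence $c$,
\[
\Big\Vert\sup_{J}\Big|\sum_{l\in J}c_le^{ilt}\Big|\Big\Vert_{L^2(\T)}\lesssim\Vert c\Vert_{\ell^2},
\]
where $J$ runs over all intervals.
\end{thmletter}

\begin{thmletter}\label{THMsjolin}
If $F\in L^p(\T^2)$, $p>1$, then the rectangular Fourier sums $S_M$ of $F$ converge to $F$ almost everywhere when $M_1,M_2\to\infty$ and $M_2$ is restricted to a fixed lacunary sequence.
\end{thmletter}

Let $F$ be as in Theorem~\ref{THMae}, with $a\in GM^d$ and $1<p<\infty$. The part of $F$ that is even in each variable has the Fourier series $\sum a_m\prod_j\cos m_jy_j$. So Theorem~\ref{THMlower} with $q=p$ and $w=\Pi^{1/p}$, together with \eqref{EQdiscgm}, shows that
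\begin{equation}\label{EQcoef}
\sum_n\big(|R_n|^{1/p'}[f_a]_n\big)^p<\infty.
\end{equation}
For $n\geq0$ we put
\[
S_n^*(y)=\sup_M\Big|\sum_{m\in R_n,\ m\leq M}a_me^{im\cdot y}\Big|,\qquad\Omega(y)=\prod_j|1-e^{iy_j}|.
\]
It suffices to take the supremum over $M\in R_n\cap\N^d$.

\begin{proof}[Proof of Theorem~\ref{THMae} \textnormal{(i)}]
We may assume $p<\infty$. Fix $n\geq0$, suppose for definiteness that $n_d$ is its largest coordinate, and write $m=(m',m_d)$. Let $b_m=a_m\chi_{R_n}(m)$ and $c_m=b_m-b_{m-e_d}$. For $m\in R_n$, the function $f_a$ equals $a_m$ on $m+[0,\frac12)^d\subset R_n$. Therefore
\[
|b_m|\leq[f_a]_n,\qquad\sum_{m\in R_n}|c_m|\lesssim2^{-n_d}|R_n|[f_a]_n\leq|R_n|^{1-1/d}[f_a]_n.
\]
Let $M\in R_n\cap\N^d$. Summation by parts, with all sums taken over $m\in R_n$, $m\leq M$, gives
\[
(1-e^{iy_d})\sum b_me^{im\cdot y}=\sum c_me^{im\cdot y}-e^{i(M_d+1)y_d}\sum c_me^{im'\cdot y'}.
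\]
For a box $J\subset R_n$, let $Z_J$ denote either $\sum_{m\in J}c_me^{im\cdot y}$ or $\sum_{m\in J}c_me^{im'\cdot y'}$. A sum of the $c_m$ over a segment parallel to $e_d$ has modulus at most $2[f_a]_n$. So in both cases Parseval's identity gives
\[
\Vert Z_J\Vert_2^2\lesssim[f_a]_n\sum_{m\in J}|c_m|.
\]

We now use the Rademacher--Menshov decomposition. For $0\leq l\leq n$, let $\mathcal J_l$ be the partition of $R_n$ into boxes with sides $2^{l_1},\ldots,2^{l_d}$. By binary expansion in each coordinate, the set of lattice points $m\in R_n$ with $m\leq M$ splits into boxes, at most one from each $\mathcal J_l$. Hence, by \eqref{EQcoef},
\[
\Vert\Omega S_n^*\Vert_2\lesssim\sum_{0\leq l\leq n}\Big(\sum_{J\in\mathcal J_l}[f_a]_n\sum_{m\in J}|c_m|\Big)^{1/2}\leq C_F(1+|n|)^d|R_n|^{\frac{d-1}{2d}-\frac1{p'}}.
\]
The last exponent is negative for $p>2d/(d+1)$, and $|R_n|=2^{|n|}$. Thus $\sum_nS_n^*<\infty$ almost everywhere, and the series converges wherever this sum is finite. The limit is $F$, because $S_M\to F$ in $L^p$ by the theorem of M. Riesz.
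\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMae} \textnormal{(ii)}]
By \eqref{EQcoef}, the numbers $\beta_n=|R_n|^{1/4}a_{2^n}$, $n\geq0$, belong to $\ell^{4/3}\subset\ell^2$. We claim that
\begin{equation}\label{EQnolog}
\Vert\Omega S_n^*\Vert_2\lesssim2^{\min\{n_1,n_2\}/2}a_{2^n}=2^{-|n_1-n_2|/4}\beta_n.
\end{equation}
Let $n_1\leq n_2$, say. On $R_n$ we have $a_m=\int_0^{a_{2^n}}\chi_{\{a_m>t\}}\,dt$. By Minkowski's inequality it is enough to prove the bound $2^{n_1/2}$ when $a$ is replaced by the indicator of a set $\{m\in R_n:m_2<h(m_1)\}$, where $h$ is nonincreasing and takes integer values in $[2^{n_2},2^{n_2+1}]$. For $M\in R_n\cap\N^2$, the corresponding partial sum multiplied by $1-e^{iy_2}$ equals
\[
\sum_{l=2^{n_1}}^{M_1}e^{ily_1}\Big(e^{i2^{n_2}y_2}-e^{i\min\{h(l),M_2+1\}y_2}\Big).
\]
Since $h$ is monotone, this expression consists of two geometric sums, each of size $O(|1-e^{iy_1}|^{-1})$, and a sum of $e^{ih(l)y_2}e^{ily_1}$ over an interval of values of $l$. Theorem~\ref{THMcarleson}, applied in $y_1$ for fixed $y_2$, proves \eqref{EQnolog}.

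Let $X_l=\sum_{n:\,n_1=l}S_n^*$ and $Y_l=\sum_{n:\,n_2=l}S_n^*$. By \eqref{EQnolog} and the Cauchy--Schwarz inequality,
\[
\sum_l\big(\Vert\Omega X_l\Vert_2^2+\Vert\Omega Y_l\Vert_2^2\big)\lesssim\sum_n\beta_n^2<\infty.
\]
So $X_l,Y_l\to0$ almost everywhere. For $M\in R_k$ we have $|S_M-S_{2^k-\one}|\leq X_{k_1}+Y_{k_2}$, and $S_{2^k-\one}\to F$ almost everywhere by Theorem~\ref{THMsjolin}.
\end{proof}

\subsection{Everywhere divergence}
Monotonicity imposes no relation between the coefficients lying on one hyperplane $m_1+\cdots+m_d=N$. We shall place on such hyperplanes a discrete form of Fefferman's example $e^{i\lambda x_1x_2}$ \cite{Fe}, multiplied by flat polynomials. The latter are supplied by a weak form of a theorem of Kahane \cite{Ka}.

\begin{thmletter}\label{THMkahane}
For every large $\Lambda\in\N$ there are $r_0,\ldots,r_{\Lambda-1}\in\C$ of modulus one such that $|\sum_lr_le^{ilt}|\geq\sqrt\Lambda/2$ for all real $t$.
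\end{thmletter}

\begin{lemma}\label{LEMchirp}
Let $L$ be a large multiple of $4$. For all $z_1,z_2\in\R$ there are intervals $J_1,J_2\subset[0,2L)$ such that
\[
\Big|\sum_{u_1\in J_1}\sum_{u_2\in J_2}e^{2\pi iu_1u_2/L}e^{i(u_1z_1+u_2z_2)}\Big|\gtrsim L\log L.
\]
\end{lemma}
\begin{proof}
Choose $t_1,t_2\in[0,L)$ with $z_1\equiv-2\pi t_2/L$ and $z_2\equiv-2\pi t_1/L$ modulo $2\pi$. Up to a constant factor of modulus one, the summand is $e^{2\pi i(u_1-t_1)(u_2-t_2)/L}$. Let $\alpha_j=\lceil t_j\rceil-t_j$, and take $u_j=\lceil t_j\rceil+l_j$ with $1\leq l_1\leq L/4$ and $0\leq l_2<L/4$. With $\xi=(l_1+\alpha_1)/L\in(0,\frac12]$, the sum over $l_2$ is
\[
e^{2\pi i\xi\alpha_2}\,\frac{e^{\pi i\xi L/2}-1}{e^{2\pi i\xi}-1}=\frac{L}{2\pi i}\cdot\frac{i^{l_1}e^{\pi i\alpha_1/2}-1}{l_1+\alpha_1}+O(1).
\]
The sums $\sum i^{l_1}/(l_1+\alpha_1)$ are uniformly bounded. So the double sum has modulus $(2\pi)^{-1}L\log L+O(L)$.
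\end{proof}

\begin{lemma}\label{LEMset}
Let $p>1$ be as in Theorem~\ref{THMae} \textnormal{(iii)}, and let $L$ be a large multiple of $4$. There exist an integer $D\geq L$, a nonempty set $\Gamma\subset(-D,D)^d\cap\Z^d$, and numbers $\gamma_m$, $m\in\Gamma$, of modulus one, such that\textnormal{:}
\begin{enumerate}
\item for every $y\in\T^d$ there is a box $B\subset(-D,D)^d$ with $|\sum_{m\in\Gamma\cap B}\gamma_me^{im\cdot y}|\gtrsim|\Gamma|^{1/2}\log L$\textnormal{;}
\item the number $H$ of values taken by $\sum_jm_j$ on $\Gamma$ satisfies $HD^{d/p'}\lesssim|\Gamma|^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Gamma$ is the image of the lattice points of a box $U$ under a linear map $u\mapsto m(u)$, which is injective on these points. If $d\geq3$, take
\[
\Lambda=L,\quad U=[0,2L)^2\times[0,\Lambda)^{d-3},\quad m(u)=\Big(u,-\sum_ju_j\Big),\quad D=2dL.
\]
Then $H=1$, $|\Gamma|=4L^{d-1}$, and $d/p'\leq(d-1)/2$, so (ii) holds. If $d=2$, take
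\[
\Lambda=2^L,\quad U=[0,2L)^2\times[0,\Lambda),\quad m(u)=(\Lambda u_1+u_3,\Lambda u_2-u_3),\quad D=2L\Lambda.
\]
Then $H<4L$, $|\Gamma|=4L^2\Lambda$, and $2/p'<1/2$, so (ii) holds again.

In both cases let $\gamma_{m(u)}=e^{2\pi iu_1u_2/L}\prod_{j\geq3}r_{u_j}$, with $r_l$ from Theorem~\ref{THMkahane}. For $j=1,2$, restricting $u_j$ to an interval amounts to restricting $m_j$ to an interval. Also, $m(u)\cdot y=u\cdot z$ for some $z$ depending on $y$. Let $B$ be a box corresponding to $u_1\in J_1$, $u_2\in J_2$, with the intervals from Lemma~\ref{LEMchirp}. The sum in (i) is then the product of the sum in that lemma and of polynomials from Theorem~\ref{THMkahane}, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMae} \textnormal{(iii)}]
We may assume $p>1$. Let $\mathcal D_N(y)=\sum_{m\in\N^d,\,|m|\leq N}e^{im\cdot y}$. As a function of $t$, $\mathcal D_N(y+t\one)$ is a partial sum of the Fourier series of $\prod_j\sum_{l=1}^Ne^{il(y_j+t)}$. Applying the theorem of M. Riesz in $t$ and integrating in $y$, we get
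\[
\Vert\mathcal D_N\Vert_p\lesssim N^{d/p'}.
\]

Take $L,D,\Gamma,\gamma$ from Lemma~\ref{LEMset}, and put $v_l=6D\one+2lD(e_1-e_d)$ for $l=0,1,2$. The three cubes $v_l+(-D,D)^d$ are disjoint. Their points have all coordinates larger than $D$, and satisfy $5dD<|m|<7dD$. Let $\mathcal H=\{6dD+\sum_jm_j:m\in\Gamma\}$, and define
\begin{equation}\label{EQblockex}
G(y)=\sum_{N\in\mathcal H}\big(\mathcal D_{N-1}(y)+\mathcal D_N(y)\big)+\sum_{m\in\Gamma}\Big((\re\gamma_m)e^{i(m+v_1)\cdot y}+(\im\gamma_m)e^{i(m+v_2)\cdot y}\Big).
\end{equation}
The coefficients of the second sum lie in $[-1,1]$ and vanish at frequencies $m$ with $|m|\notin\mathcal H$. So the coefficient of $G$ at $m\in\N^d$ lies between
\[
2\,\#\{N\in\mathcal H:N>|m|\}\qquad\text{and}\qquad2\,\#\{N\in\mathcal H:N\geq|m|\}.
\]
It follows that $G$ has monotone coefficients. Since $p<2$, Lemma~\ref{LEMset} (ii) and Parseval's identity give $\Vert G\Vert_p\lesssim|\Gamma|^{1/2}$.

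Choose large $L_k\geq e^{k^3}$, growing so fast that $D_{k+1}>2D_k$, and let
\[
F=\sum_{k=1}^\infty\lambda_kG_k,\qquad\lambda_k=k^{-2}|\Gamma_k|^{-1/2}.
\]
Then $F\in L^p(\T^d)$, and its coefficients $a_m$ are monotone. Fix $y$ and $k$. With $B$ and $v_l$ corresponding to $L_k$ and $y$, put
\[
\Sigma_l=\sum_{m\in B}a_{m+v_l}e^{im\cdot y},\qquad l=0,1,2.
\]
The number $|m+v_l|$ does not depend on $l$. Hence the first sums in \eqref{EQblockex}, for all the polynomials $G_{k'}$, contribute equally to $\Sigma_0$, $\Sigma_1$, and $\Sigma_2$. The second sums with $k'\neq k$ do not contribute, as the intervals $(5dD_{k'},7dD_{k'})$ are disjoint. Therefore
\[
|(\Sigma_1-\Sigma_0)+i(\Sigma_2-\Sigma_0)|=\lambda_k\Big|\sum_{m\in\Gamma_k\cap B}\gamma_me^{im\cdot y}\Big|\gtrsim k.
\]
Each $e^{iv_l\cdot y}\Sigma_l$ is a signed sum of $2^d$ partial sums $S_M(y)$ with $\min_jM_j\geq D_k$. So one of these partial sums has modulus $\gtrsim k$. Since $k$ and $y$ are arbitrary, the proof is complete.
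\end{proof}

\begin{remark}\label{REMendpoint}
For $d=2$ and $p=4/3$, the same construction gives everywhere divergence with nonnegative coefficients in $GM^2$. Take $U=[0,2L)^2$ and $m(u)=(2Lu_1+u_2,u_1+2Lu_2)$, so that $D=4L^2=|\Gamma|$. Lemma~\ref{LEMset} (i) holds with the same proof. In \eqref{EQblockex}, replace $\mathcal H$ by $\{16D\}$. Then $\Vert G\Vert_{4/3}\lesssim|\Gamma|^{1/2}$, and the proof of divergence is unchanged.

To check \eqref{EQgm}, let $b^k$ and $c^k$ be the coefficients of the two sums forming $G_k$, and let $b=\sum_k\lambda_kb^k$. Each $b^k$ is monotone and equals $2$ on the support of $c^k$. Moreover, $|c^k|\leq1$, and $c^k$ has at most two nonzero entries in each row and in each column. Hence $a\geq b/2$, and by \eqref{EQmonseq}, $[f_a]_n\lesssim f_b(2^n)\leq A_{\tilde n}(f_b)\leq2A_{\tilde n}(f_a)$ for $n\geq-\one$. Thus the range in Theorem~\ref{THMae} (i) is exact for $GM^d$ in every dimension $d\geq2$.
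\end{remark}

\subsection{Uniform convergence of sine series}

\begin{proof}[Proof of Theorem~\ref{THMcj}]
Take $\epsilon=\one$ and $q=\infty$, so that $\psi(k)\geq|k|/d$.

Assume (i). By \eqref{EQgm}, $|R_n|[f_a]_n\to0$ as $|n|\to\infty$. Suppose that $P_M$ and $P_{M'}$ contain all the boxes $R_n$ with $|n|\leq L$. By \eqref{EQstep} and Lemma~\ref{LEMblock}, for $y\in R_k\cap(0,\pi)^d$,
\[
|S_M(y)-S_{M'}(y)|\lesssim\sum_{|n|>L}2^{-|k+n|/d}|R_n|[f_a]_n\lesssim\sup_{|n|>L}|R_n|[f_a]_n.
\]
The bound does not depend on $k$, and by continuity and oddness it holds on all of $\T^d$. This proves (ii). Clearly (ii) implies (iii).

Assume (iii). The continuous function is odd in each variable, so it tends to zero, uniformly, as $\min_j|y_j|\to0$. Let $F$ be its restriction to $(0,\pi)^d$, extended by zero. The numbers $\Psi_n^2F$ are bounded, and by dominated convergence they tend to zero as $\max_jn_j\to\infty$. Since $a$ is bounded, \eqref{EQkey} applies with $r=N=2$, and shows that $|R_m|A_m(f_a)\to0$ as $\max_jm_j\to\infty$. By \eqref{EQgm} the same is true of $|R_m|\sup_{R_m}|f_a|$, which is (i).
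\end{proof}

\end{document}
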